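\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\im{\mathrm{i}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\erfc{\operatorname{erfc}}
\def\sgn{\operatorname{sgn}}
\def\cO{\mathcal{O}}
\def\cE{\mathcal{E}}

\begin{document}

\title[The range of the transition region expansion]{The exact range and accuracy of the transition region expansion for the incomplete gamma function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transition region expansion of the normalised incomplete gamma function $Q(a,a+\tau a^{1/2})$ is known to hold for $\tau=\cO(|a|^\mu)$, $\mu<\frac16$. We show that, with a number of terms proportional to $|a|$, it has an exponentially small error for $\tau$ of order $|a|^{1/2}$. For positive variables we find its exact range: the series approximates the tails of the gamma distribution with small relative error if and only if $\lambda_-<1+\tau a^{-1/2}<\lambda_+$, where $\lambda_-\approx0.0128$ and $\lambda_+\approx2.5669$. We determine the best exponential rate at each point of this range. We also give an explicit error bound for all positive variables and any number of terms, and prove that the least uniform error is asymptotic to an explicit constant times $a^{-1}\e^{-(\pi/2-1)a}$.
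\end{abstract}

\maketitle

\section{Introduction and main results}\label{s1}

The normalised incomplete gamma functions $Q(a,z)=\Gamma(a,z)/\Gamma(a)$ and $P(a,z)=1-Q(a,z)$ are the two tails of the gamma distribution. For large $a$ they change rapidly near $z=a$. Throughout the paper we write
\[
z=\lambda a=a+\tau a^{\frac12},\qquad x=\lambda-1=\tau a^{-\frac12},\qquad r=|x|.
\]
Nemes and Olde Daalhuis \cite[Theorem 1.1]{NOD} proved that
\begin{equation}\label{exp}
Q(a,z)\sim\tfrac12\erfc\big(2^{-\frac12}\tau\big)+\frac{\e^{-\tau^2/2}}{\sqrt{2\pi a}}\sum_{n=0}^\infty\frac{C_n(\tau)}{a^{n/2}}
\end{equation}
for large $a$ with $|\arg a|\le\pi-\delta$, uniformly for bounded complex $\tau$. Here $C_0(\tau)=\frac13(\tau^2-1)$, and $C_n$ is a polynomial with the parity of $n$ and leading term $\tau^{3n+2}/(3^{n+1}(n+1)!)$. Their theorem contains a second expansion. After $(a,\tau)$ is replaced by $(a\e^{\mp\pi\im},\mp\im\tau)$, it says that $Q(a,z)/(1-\e^{\pm2\pi\im a})$ has the same series for $\delta\le\pm\arg a\le2\pi-\delta$.

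Both expansions remain valid for $\tau=\cO(|a|^\mu)$ with $\mu<\frac16$ \cite[Proposition 1.2]{NOD}. Beyond this scale the first terms no longer decrease, although the experiments in \cite{NOD} still gave good approximations at $\tau\approx a^{1/6}$. We determine how far the series reaches, and how accurate it can be, when the number of terms may depend on $a$. Put
\[
S_N(u,\tau)=\tfrac12\erfc\big(2^{-\frac12}\tau\big)+\frac{\e^{-\tau^2/2}}{\sqrt{2\pi}}\sum_{n=0}^{N-1}C_n(\tau)u^{n+1},\qquad R_N=Q(a,z)-S_N\big(a^{-\frac12},\tau\big).
\]
For positive variables, let the tail $\Theta$ be $Q(a,z)$ if $z\ge a$ and $P(a,z)$ if $z<a$. We call \eqref{exp} \emph{valid at} $\lambda_0>0$ if there are integers $N(a)\ge0$ such that $R_{N(a)}=o(\Theta)$ as $a\to+\infty$, uniformly for $\lambda$ in a neighbourhood of $\lambda_0$. No restriction is placed on $N(a)$.

The answer is expressed through the elementary functions
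\[
\phi(w)=w-\log(1+w),\qquad h(w)=\frac{\phi(w)}{w^2}=\int_0^1\frac{s\,\d s}{1+sw},
\]
\[
K(w)=-wh'(w)=2h(w)-\frac1{1+w}.
\]
We show in Appendix \ref{appA} that $K$ has exactly one positive critical point $x_c$, a maximum. The number $\lambda_+=1+x_c\approx2.5669$ is the root, greater than $1$, of
\[
4\lambda^2(\lambda-1-\log\lambda)=(\lambda-1)^2(3\lambda-1).
\]
Let $\kappa_c=K(x_c)\approx0.1189$. The equation $K(w)=\kappa$ has a unique solution $w_\kappa$ in $[0,x_c]$ if $0\le\kappa\le\kappa_c$, and a unique solution $w_\kappa$ with $\Im w_\kappa>0$ if $\kappa>\kappa_c$. Define $\psi(\kappa)=\Re h(w_\kappa)+\kappa\log|w_\kappa|$, $\psi(0)=\frac12$, and
\[
E(r,\nu)=r^2\psi\Big(\frac\nu{r^2}\Big)-\nu\log r,\qquad B(\nu)=\frac\nu2\log\frac{4\pi\e}\nu,
\]
\[
\cE(r)=\max_{\nu\ge\kappa_cr^2}\min\big(E(r,\nu),B(\nu)\big),
\]
with the conventions $E(0,\nu)=+\infty$ and $\cE(0)=2\pi$. Our main result is the following.

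\begin{theorem}\label{thm1}
Let $a\to+\infty$.

\textup{(i)} The expansion \eqref{exp} is valid at $\lambda_0$ if and only if $\lambda_-<\lambda_0<\lambda_+$, where $\lambda_-\approx0.0128$ is the unique root in $(0,1)$ of $\phi(\lambda-1)=\cE(1-\lambda)$. In this range $R_N/\Theta$ can be made exponentially small.

\textup{(ii)} Uniformly for $\lambda$ in compact subsets of $(0,\lambda_+)$ and $\nu=(N+1)/a\ge\kappa_cr^2$,
\begin{equation}\label{upper}
R_N=\cO\big(\e^{-aE(r,\nu)}+\e^{-aB(\nu)}\big).
\end{equation}

\textup{(iii)} The rate obtained by optimising \eqref{upper} is exact: for $0<\lambda_0<\lambda_+$,
\[
\lim_{\delta\to0+}\limsup_{a\to+\infty}\frac1a\log\Big(\inf_{N\ge0}\max_{|\lambda-\lambda_0|\le\delta}|R_N|\Big)=-\cE(|\lambda_0-1|).
\]
\end{theorem}

The range in (i) is approximately $-0.987\,a^{1/2}<\tau<1.567\,a^{1/2}$. It extends past $x=1$, where the Maclaurin series of $\log(1+x)$, from which \eqref{exp} is built, stops converging. For $r$ up to about $0.68$ we have $\cE(r)=2\pi$, attained with about $4\pi a$ terms.

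The exponent $\frac16$ can be raised to $\frac12$ for complex variables too, in both expansions of \cite{NOD}.

\begin{proposition}\label{prop1}
Let $N=\lfloor4\pi|a|\rfloor$. As $a\to\infty$, uniformly for complex $\tau$ with $|\tau|\le\frac34|a|^{1/2}$,
\begin{align*}
Q(a,z)&=S_N\big(a^{-\frac12},\tau\big)+\cO\big(\e^{-|a|}\big),&&|\arg a|\le\tfrac\pi2,\\
\frac{Q(a,z)}{1-\e^{\pm2\pi\im a}}&=S_N\big(a^{-\frac12},\tau\big)+\cO\big(\e^{-|a|}\big),&&\tfrac\pi2\le\pm\arg a\le\tfrac{3\pi}2.
\end{align*}
\end{proposition}

Here $|a\phi(x)|\le|a|\phi(-\frac34)<0.64|a|$, so the error is exponentially small also in comparison with $\e^{-a\phi(x)}$, the exponential order of the tail. The constant $\frac34$ is chosen for convenience; we do not determine the exact complex region.

Our last result concerns the absolute error on the whole half-line $z>0$.

\begin{theorem}\label{thm2}
Let $\omega=\frac\pi2-1$. For all $a>0$, $z>0$ and $N\ge1$,
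\begin{equation}\label{explicit}
|R_N|\le\frac{\Gamma\big(\frac{N+1}2\big)}{(\omega a)^{(N+1)/2}}.
\end{equation}
Moreover, as $a\to+\infty$,
\begin{equation}\label{sharp}
\inf_{N\ge0}\,\sup_{z>0}|R_N|\sim\frac1{2\pi\big(2+\sqrt2\big)^{1/2}\big(1+(\pi-3)^2\big)^{1/4}}\,\frac{\e^{-\omega a}}a,
\end{equation}
and $N=\lfloor(\pi-2)a\rfloor$ attains this asymptotic value.
\end{theorem}

In particular, $\omega$ cannot be replaced by a larger number in \eqref{explicit}.

Section \ref{s2} reviews earlier work. The three results are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}, and Section \ref{s6} discusses numerical values. Two lemmas are proved in the appendices.

\section{Historical overview}\label{s2}

The first terms of expansions of the type \eqref{exp} go back to Tricomi \cite{Tricomi} and Pagurova \cite{Pagurova}. Temme \cite{Temme79,Temme96} found expansions that are uniform in $\lambda$. With $\eta=x\sqrt{2h(x)}$, his result for positive variables begins
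\[
Q(a,z)=\tfrac12\erfc\big(\eta\sqrt{a/2}\big)+\frac{\e^{-a\phi(x)}}{\sqrt{2\pi a}}\Big(\frac1x-\frac1\eta+\cO\Big(\frac1a\Big)\Big).
\]
It implies that, locally uniformly for $x>-1$,
\begin{equation}\label{tail}
\Theta=\e^{-a\phi(x)+o(a)}.
\end{equation}
Error bounds for Temme's expansion are given in \cite{Temme79,Paris}, and its late coefficients are studied in \cite{DPC,OD}. It covers every $\lambda>0$, but its coefficients have removable singularities at $\lambda=1$. Nemes and Olde Daalhuis derived \eqref{exp} from it to obtain polynomial coefficients. Our results concern the reach of this polynomial series.

For positive variables, \eqref{exp} is the Edgeworth expansion of the gamma distribution, and the scale $a^{1/6}$ is familiar from Cram\'er's theorem on large deviations \cite[Chs. VI and VIII]{Petrov}. No fixed number of terms can pass this scale. Indeed, if $\frac13\tau^3a^{-1/2}\to s>0$, then Temme's formula and the leading terms of the $C_n$ give $S_N/Q\to\e^{-s}\sum_{k\le N}s^k/k!<1$.

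Error bounds and exponentially improved expansions for $\Gamma(a,a)$, which corresponds to $\tau=0$, were obtained by Nemes \cite{Nemes16}. The closest work to ours since \cite{NOD} is his paper \cite{Nemes24}. It gives inverse factorial series for $C_n(\tau)$ as $n\to+\infty$ with $\tau=o(n^{1/6})$, and it proposes going beyond the coefficients to a hyperasymptotic theory of transitional expansions. We shall use one consequence of \cite[Theorem 1.1]{Nemes24}:
\begin{equation}\label{late}
|C_{2k}(0)|\sim\frac{\Gamma(k+\frac12)}{\sqrt2\,(2\pi)^{k+1}},\qquad k\to+\infty.
\end{equation}
This growth corresponds to the exponent $B$. The exponent $E$ describes the regime in which $\tau^2$ is comparable with $n$, which lies outside the range of \cite{Nemes24}.

Our starting point is the classical Cauchy--Heine construction, which recovers a remainder from the jumps of a sectionally analytic function. For the gamma function, remainder formulae of this kind are due to Boyd \cite{Boyd}. The proof of \eqref{explicit} follows the usual Fourier approach to Edgeworth expansions \cite{Petrov}. In both arguments the sharp constants come from the choice of contour.

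\section{Proof of Theorem \ref{thm1}}\label{s3}

We write $M=N+1$ and $\omega=\frac\pi2-1$. The letter $c$ denotes positive absolute constants.

\subsection{A formula for the remainder}
For $u\ne0$ put $A=u^{-2}$ and $Z=A(1+\tau u)$, where $\arg Z=\arg A+\arg(1+\tau u)$ and $|\arg(1+\tau u)|<\pi$. Define
\[
F(u,\tau)=\begin{cases}
Q(A,Z),&|\arg u|\le\frac\pi4,\quad\arg A=-2\arg u,\\
Q(A,Z)/(1-\e^{\mp2\pi\im A}),&\frac\pi4\le\pm\arg u\le\frac{3\pi}4,\quad\arg A=-2\arg u,\\
P(A,Z),&|\arg(-u)|\le\frac\pi4,\quad\arg A=-2\arg(-u).
\end{cases}
\]
This function is analytic in each of the four sectors, because the zeros of the denominator cancel against those of $1/\Gamma(A)$. It has two boundary values on each separating ray. By the two expansions of \cite{NOD} and the identity $S_N(-u,-\tau)=1-S_N(u,\tau)$, we have
\begin{equation}\label{poincare}
F(u,\tau)=S_N(u,\tau)+\cO_N(|u|^M)
\end{equation}
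as $u\to0$ in all four sectors, uniformly for bounded $\tau$.

Let $\Delta$ be the value of $F$ on the anticlockwise side of a ray minus its value on the clockwise side. Let $q$ be the smaller in modulus of $\e^{\pm2\pi\im A}$, so that $q=\e^{-2\pi|A|}$ on the rays. Then
\begin{equation}\label{jump}
\Delta=\pm qF\quad\big(\arg u=\pm\tfrac\pi4\big),\qquad\Delta=\pm q(1-F)\quad\big(\arg u=\pm\tfrac{3\pi}4\big),
\end{equation}
where $F$ is taken from the upper or lower sector. The first formula is immediate. For the second, the relation $P(A,Z\e^{\mp2\pi\im})=\e^{\mp2\pi\im A}P(A,Z)$ gives $F=(P-q)/(1-q)$, where $P$ is the value from the left sector.

Let $\Omega$ be a domain containing $0$ whose boundary is a rectifiable polar graph, and suppose that $F$ is analytic in each sector of $\Omega$ and continuous up to its boundary. Let $u_0$ lie neither on $\partial\Omega$ nor on a ray. Apply Cauchy's formula to $(F-S_N)u^{-M}$ in the four sectors, as \eqref{poincare} permits, and add the results. The residues of $S_N(u,\tau)u^{-M}/(u-u_0)$ sum to zero, so we obtain
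\begin{equation}\label{CH}
\mathbf 1_{u_0\in\Omega}\,F(u_0,\tau)-S_N(u_0,\tau)=I+J,
\end{equation}
where
\[
I=\frac1{2\pi\im}\oint_{\partial\Omega}\Big(\frac{u_0}u\Big)^M\frac{F\,\d u}{u-u_0},\qquad
J=\frac1{2\pi\im}\sum_{\text{rays}}\int\Big(\frac{u_0}u\Big)^M\frac{\Delta\,\d u}{u-u_0},
\]
and the rays run from $0$ to $\partial\Omega$.

Now let $a,z>0$ and $x\ne0$, and put
\[
t=|\tau|,\qquad T=t^2=ar^2,\qquad\nu=M/a,\qquad\kappa=M/T=\nu/r^2.
\]
We use \eqref{CH} with $t$ in place of $\tau$ and $u_0=x/t$, so that $F(u_0,t)=\Theta$. In the variable $w=tu$ the integrals keep their form, with $(w,x)$ in place of $(u,u_0)$, and
\begin{equation}\label{rep}
\sgn(x)R_N=\mathbf 1_{x\notin t\Omega}\,\Theta+I+J.
\end{equation}

\subsection{The contour and the exponents}
The next two lemmas are proved in Appendices \ref{appA} and \ref{appB}. The point of the first is that the locus of the saddle points of $h(w)+\kappa\log w$ is itself a suitable contour, for all $\kappa\ge\kappa_c$ at once.

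\begin{lemma}\label{lemA}
\textup{(a)} We have $\frac32<x_c<2$ and $0.118<\kappa_c\le\frac18$. The points $w_\kappa$ with $\kappa\ge\kappa_c$, their conjugates and $-1$ form a rectifiable closed curve $|w|=\ell(|\arg w|)$, where $\ell$ decreases from $\ell(0)=x_c$ to $\ell(\pi)=1$.

\textup{(b)} Let $D$ be the interior of this curve. Put $D_\kappa=D$ for $\kappa\ge\kappa_c$ and $D_\kappa=D\cap\{|w|<w_\kappa\}$ for $0<\kappa<\kappa_c$. On the upper half of $\partial D_\kappa$, the function $\Re h(w)+\kappa\log|w|$ increases strictly as $w$ moves away from $w_\kappa$. Its minimum $\psi(\kappa)$ is non-degenerate if $\kappa\ne\kappa_c$.

\textup{(c)} We have $w_\omega=-1+\im$ and $h(w_\omega)=\frac12(\omega-\im)$. The number $\Re\frac1{1+w_\kappa}$ has the sign of $\omega-\kappa$.

\textup{(d)} We have $|w|^2\Re h(w)\ge\omega$ if $\Re w=-1$, and also if $\Re w\ge-1$ and $|w|\ge2$.
\end{lemma}

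\begin{lemma}\label{lemB}
As $t\to+\infty$, uniformly for $0<|w|\le2$, $w\notin[-2,-1]$,
\[
F(w/t,t)=\frac{\e^{-Th(w)}}{\sqrt{2\pi}\,t}\big(1+\cO(T^{-1})\big).
\]
\end{lemma}

We take $t\Omega=D_\kappa$. This is allowed because $F$ extends continuously, by $0$, to $w=-1$.

We next collect some properties of the exponents. Since $\psi'(\kappa)=\log|w_\kappa|$,
\begin{equation}\label{dE}
\frac{\partial E}{\partial\nu}=\log\frac{|w_\kappa|}r,\qquad\frac{\partial E}{\partial r}=r\big(2\Re h(w_\kappa)-\kappa\big)=r\,\Re\frac1{1+w_\kappa}.
\end{equation}
By Lemma \ref{lemA}(c), for $\nu>0$ the function $E(\cdot,\nu)$ first decreases and then increases, strictly, and its minimum is
\begin{equation}\label{minE}
E\big(\sqrt{\nu/\omega},\nu\big)=m(\nu):=\frac\nu2\log\frac{2\e\omega}\nu.
\end{equation}
The function $m$ has the unique maximum $m(2\omega)=\omega$.

For $\kappa\ge\kappa_c$, Lemma \ref{lemA}(b,c) gives $\psi(\kappa)\le\frac\omega2+\kappa\log\sqrt2$. The minimum over $\rho>0$ of $2\pi\rho^{-2}+0.118\log(\rho/\sqrt2)$ is $0.059\log(2\pi\e/0.118)>0.29>\frac\omega2$. Hence
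\begin{equation}\label{gap}
2\pi\rho^{-2}+\kappa\log\rho\ge\psi(\kappa)+c\big(1+\log(\rho/\sqrt2)\big)\qquad(\kappa\ge\kappa_c,\ \rho\ge\sqrt2).
\end{equation}
The choice $\kappa=\kappa_c$, $\rho^2=4\pi/\kappa_c$ shows that $B(\kappa_cr^2)>E(r,\kappa_cr^2)$. Therefore, for $0<r<x_c$,
\begin{equation}\label{beats}
\cE(r)\ge E(r,\kappa_cr^2)=\phi(r)+r^2\int_r^{x_c}\frac{\kappa_c-K(s)}s\,\d s>\phi(r).
\end{equation}
Taking $\nu=2\omega$ in \eqref{minE}, we also find that
\begin{equation}\label{half}
\cE(r)\ge\omega>\tfrac12\qquad(0\le r<x_c).
\end{equation}
Since $\psi$ increases on $[\kappa_c,\infty)$, we have $E(r,\nu)\to+\infty$ as $r\to0$, locally uniformly for $\nu>0$. Thus $\cE(r)=B(4\pi)=2\pi$ for small $r$, and $\cE$ is continuous on $[0,x_c)$. If $r\le1$, both $E$ and $B$ increase with $\nu$ on $[\kappa_cr^2,4\pi]$. The maximum defining $\cE$ may then be restricted to $\nu\ge4\pi$, where $\kappa>\omega$ and $\partial E/\partial r<0$. So $\cE$ is non-increasing on $[0,1]$. As $\phi(-r)$ increases from $0$ to $+\infty$ on $[0,1)$, the number $\lambda_-$ exists and is unique.

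\subsection{Estimates for the integrals}
Let $T$ be large. If the distance from $x$ to $\partial D_\kappa$ is bounded below, the two lemmas give
\begin{equation}\label{Ibound}
I=\cO\big(r^M\e^{-T\psi(\kappa)}\big)=\cO\big(\e^{-aE(r,\nu)}\big).
\end{equation}
By Lemma \ref{lemA}(c), the parts of the rays in $\overline D$ lie in $\Re w\ge-1$. The integral for $h$ shows that $\Re h\ge c$ on them, so $F=\cO(\e^{-cT})$ there. On the rays we also have $|w-x|\ge|w|/\sqrt2$. Hence, for all $x$,
\begin{equation}\label{Jbound}
J=\cO\bigg(\int_0^\infty\e^{-2\pi T/\rho^2}\Big(\frac r\rho\Big)^M\frac{\d\rho}\rho\bigg)=\cO\bigg(\frac{\Gamma(M/2)}{(2\pi a)^{M/2}}\bigg)=\cO\big(\e^{-aB(\nu)}\big).
\end{equation}
If $\tau$ is bounded, we use \eqref{CH} with $u_0=a^{-1/2}$ and a fixed small disc $|u|<\rho_0$, on which $F$ is bounded. Then \eqref{Jbound} still holds and $I=\cO((\rho_0^2a)^{-M/2})$. Consequently, uniformly in $N$,
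\begin{equation}\label{bdd}
R_N=\cO\big(\e^{-aB(\nu)}\big)\qquad(\tau\text{ bounded}).
\end{equation}
Since $D\cap\mathbb R=(-1,x_c)$, these estimates prove part (ii).

For the lower bounds we need more precision. Suppose that $T\to\infty$, $M\to\infty$, $\kappa\to\kappa_1\in[0,\infty)\setminus\{\kappa_c\}$, and that the distance from $x$ to $\partial D_\kappa$ is bounded below. By Lemmas \ref{lemA}(b) and \ref{lemB}, Laplace's method applies and gives
\begin{equation}\label{saddle}
I=\begin{cases}V+o(|V|),&\kappa_1<\kappa_c,\\2\Re V+o(|V|),&\kappa_1>\kappa_c,\end{cases}
\qquad V=\frac{w_\kappa\,\e^{-Th(w_\kappa)}(x/w_\kappa)^M}{2\pi T(w_\kappa-x)\sqrt{w_\kappa K'(w_\kappa)}}.
\end{equation}
Here $x$ may be unbounded, because $(w_\kappa-x)/(w-x)$ is bounded on the contour and tends to $1$ uniformly as $w\to w_\kappa$. If $\kappa_1=0$, the contour is a circle of radius $w_\kappa\sim3\kappa$ and the large parameter is $M$. The phase $\kappa^{-1}(h(w_\kappa\e^{\im\theta})-h(w_\kappa))+\im\theta$ then converges with all its derivatives to $1-\e^{\im\theta}+\im\theta$, so the method applies in this case too.

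Let $\kappa_1>\kappa_c$. For fixed $M$, the $T$-derivative of $T\Im h(w_\kappa)+M\arg w_\kappa$ is $\Im h(w_\kappa)$, which tends to $\Im h(w_{\kappa_1})<0$. Therefore, keeping $a$ and $M$ fixed,
\begin{equation}\label{phase}
\text{a bounded change of $T=ax^2$ makes $V$ positive.}
\end{equation}

We turn to $J$. If $\kappa<\kappa_c$, the integral in \eqref{Jbound} can be restricted to $\rho\le w_\kappa<2$, where $\e^{-\pi T/\rho^2}\rho^{-M}$ increases. Since $h(w_\kappa)\le\frac12<\frac\pi4$,
\begin{equation}\label{Jsmall}
J=\cO\big(\e^{-\pi T/4}(r/w_\kappa)^M\big)=\cO\big(\e^{-cT-aE(r,\nu)}\big).
\end{equation}
If $\kappa\ge\kappa_c$, the terms $qF$ in \eqref{jump} contribute $\cO(\e^{-cT-aB(\nu)})$. The remaining terms are integrated over $\arg w=\pm\frac{3\pi}4$, $|w|\le\sqrt2$. By \eqref{gap}, extending these two integrals to infinity changes them by $\cO(\e^{-cT-aE(r,\nu)})$. With $\sigma=r/|w|$ and $\zeta=\sgn(x)\e^{-3\pi\im/4}$, we get
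\begin{equation}\label{JSigma}
J=\Sigma+\cO\big(\e^{-cT}(\e^{-aE(r,\nu)}+\e^{-aB(\nu)})\big),
\end{equation}
where
\[
\Sigma=\frac1\pi\int_0^\infty\e^{-2\pi a\sigma^2}\sigma^{M-1}\frac{p(\sigma)}{|1-\sigma\zeta|^2}\,\d\sigma,\qquad p(\sigma)=\Im(\zeta^M)-\sigma\Im(\zeta^{M-1}).
\]
Note that $\Sigma$ depends only on $a$, $M$ and $\sgn(x)$, and that $p$ is one of finitely many non-zero polynomials.

\subsection{Excluding cancellation}
We first construct $a_n\in[n,n+1]$ such that, along any subsequence of $a=a_n$ and for both signs of $x$,
\begin{equation}\label{good}
|\Sigma|=\e^{-aB(\nu_0)+o(a)}\quad\text{whenever }M/a\to\nu_0\in(0,\infty).
\end{equation}
The maximum of $\nu_0\log\sigma-2\pi\sigma^2$ is $-B(\nu_0)$. So if $p$ has no positive zero, \eqref{good} holds for any choice of $a_n$. If $p(\sigma_0)=0$ with $\sigma_0>0$, put $f(a)=\e^{2\pi a\sigma_0^2}\Sigma$. The integrand of $f'(a)$ contains the factor $(\sigma_0^2-\sigma^2)p(\sigma)$, which does not change sign. Hence $d=\min_{[n,n+1]}|f'|$ is positive, and it equals $\exp(2\pi n\sigma_0^2-nB(\nu_0)+o(n))$ when $M/n\to\nu_0$. The subset of $[n,n+1]$ on which $|f|\le n^{-3}d$ has length at most $2n^{-3}$. For $n>4$ these sets, taken over all $M\le n^2$ and both signs, do not cover $[n,n+1]$. Any $a_n$ outside them satisfies \eqref{good}.

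\begin{lemma}\label{lemC}
Let $a$ run through a subsequence of $(a_n)$, let $M/a\to\nu_0\in[0,\infty]$, and let $U\subset(-1,\infty)$ be a compact interval of positive length.

\textup{(a)} If $\nu_0=\infty$, then $\max_{x\in U}|R_N|\to\infty$.

\textup{(b)} If $\nu_0<\infty$, then for all but finitely many $x_1\in U$ there is a sequence $x\to x_1$ along which $|I+J|=\e^{-aW(|x_1|)+o(a)}$. Here $W(r)=E(r,\nu_0)$ if $\nu_0<\kappa_cr^2$, and $W(r)=\min(E(r,\nu_0),B(\nu_0))$ otherwise.
\end{lemma}

\begin{proof}
(a) Consider the polynomial $\Pi(x)=\sum_{n<N}C_n(xa^{1/2})a^{-(n+1)/2}$, whose degree is less than $3N$. The numbers $b_k=\Gamma(k+\frac12)(2\pi a)^{-k}$ are bounded for $k\le4\pi a$, and $b_{k+1}/b_k=(k+\frac12)/(2\pi a)\ge2$ for larger $k$. By \eqref{late} and $N/a\to\infty$, the sum $\Pi(0)$ is asymptotic to its last non-zero term, and $|\Pi(0)|^{1/N}\to\infty$. Chebyshev's bound for the growth of polynomials gives $|\Pi(0)|\le L^N\max_U|\Pi|$, where $L$ depends only on $U$. The claim follows from $|R_N|\ge(2\pi)^{-1/2}\e^{-ax^2/2}|\Pi(x)|-1$.

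(b) Put $r_1=|x_1|$ and $\kappa_1=\nu_0/r_1^2$. We exclude $x_1=0$, $x_1=x_c$, the endpoints of $U$, and the points at which $\kappa_1=\kappa_c$, or $w_{\kappa_1}=r_1$, or $\nu_0>0$ and $E(r_1,\nu_0)=B(\nu_0)$. These are finitely many, by \eqref{dE} and because $r^2K(r)$ increases on $(0,x_c]$. At any other $x_1$, nearby points $x$ stay away from $\partial D_\kappa$.

If $\kappa_1>\kappa_c$, choose $x$ according to \eqref{phase}. Then $|I|=\e^{-aE(r_1,\nu_0)+o(a)}$. The claim follows from \eqref{JSigma} and \eqref{good}, since the two exponents differ. If $\kappa_1<\kappa_c$, take $x=x_1$; it suffices to treat subsequences on which $M\to\infty$ or $M$ is constant. In the first case we use \eqref{saddle} and \eqref{Jsmall}. In the second, $I+J=-S_N(x/t,t)$ is asymptotic to its last term, whose modulus is $\e^{-T/2+\cO(\log a)}$. This agrees with $E(r,0)=r^2/2$.
\end{proof}

\subsection{Completion of the proof}
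The upper bound in (iii) follows from (ii) with $N=\lfloor\nu_0a\rfloor$, where $\nu_0>\kappa_c(\lambda_0-1)^2$ is close to a maximiser in the definition of $\cE(|\lambda_0-1|)$.

For the lower bound, let $U\subset(-1,x_c)$ be a compact interval of positive length, and choose any $N$ for each $a=a_n$. Since $\cE$ is continuous, it is enough to show that every subsequence on which $M/a\to\nu_0\in[0,\infty]$ satisfies
\[
\max_{x\in U}|R_N|\ge\e^{-a\cE(r_1)+o(a)}\quad\text{for some }x_1\in U,\ r_1=|x_1|.
\]
The case $\nu_0=\infty$ is covered by Lemma \ref{lemC}(a). Otherwise take $x_1$, $\kappa_1$ and $x$ as in the proof of Lemma \ref{lemC}(b), and use \eqref{rep}. There are three cases.

If $\kappa_1>\kappa_c$, then $x\in D_\kappa$, and $W(r_1)\le\cE(r_1)$ by definition.

If $\kappa_1<\kappa_c$ and $r_1<w_{\kappa_1}$, then again $x\in D_\kappa$. By \eqref{dE} and \eqref{beats}, we have $W(r_1)\le E(r_1,\kappa_cr_1^2)\le\cE(r_1)$.

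If $\kappa_1<\kappa_c$ and $r_1>w_{\kappa_1}$, then the term $\Theta$ is present. By \eqref{dE}, $E(r_1,\nu)$ decreases strictly from $r_1^2/2$ to $\phi(r_1)$ as $\nu$ goes from $0$ to $r_1^2K(r_1)$. Hence
\[
\phi(r_1)<W(r_1)\le\tfrac12r_1^2<\phi(-r_1).
\]
For $x_1>0$, \eqref{tail} shows that $\Theta$ dominates, and its exponent $\phi(r_1)$ is less than $\cE(r_1)$ by \eqref{beats}. For $x_1<0$, the sum $I+J$ dominates, and $W(r_1)<\frac12<\cE(r_1)$ by \eqref{half}. This proves (iii).

By \eqref{beats} and the definition of $\lambda_-$, the difference $\cE(|\lambda-1|)-\phi(\lambda-1)$ is positive on $(\lambda_-,\lambda_+)$ and negative on $(0,\lambda_-)$. By (iii) and \eqref{tail}, the expansion is valid on the first interval, with exponentially small relative error, and is not valid at any point of the second.

Suppose that it is valid at some $\lambda_0>\lambda_+$. Pass to a subsequence of $(a_n)$ on which $M/a\to\nu_0$; this limit is finite by Lemma \ref{lemC}(a). For $x>x_c$ we have $S_N=-(I+J)$. Lemma \ref{lemC}(b) and \eqref{tail} then force $W=\phi$ on an interval to the right of $x_c$. As $\phi$ is nowhere locally constant, $E(r,\nu_0)=\phi(r)$ on a subinterval, on which we may assume that $\nu_0/r^2\ne\kappa_c$. If $\nu_0/r^2<\kappa_c$ there, then \eqref{dE} gives $\partial E/\partial r>r/(1+r)=\phi'(r)$, a contradiction. If $\nu_0/r^2>\kappa_c$, the identity extends by analyticity to $0<r<\sqrt{\nu_0/\kappa_c}$. This is also impossible, because $\partial E/\partial r$ vanishes at $r=\sqrt{\nu_0/\omega}$ and $\phi'$ does not.

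Finally, the set of points of validity is open by definition, so it does not contain $\lambda_\pm$. This proves (i).\qed

\section{Proof of Proposition \ref{prop1}}\label{s4}

Let $u_0=a^{-1/2}$. The left-hand sides in the proposition are the values $F(u_0,\tau)$ in the right, lower and upper sectors. Enlarge the relevant sector by the angle $\frac1{10}$ on both sides, at the expense of its neighbours. The expansions of \cite{NOD} still give \eqref{poincare}, and \eqref{jump} holds by analytic continuation. So \eqref{CH} holds with the new rays. On them, $|u-u_0|\ge c|u|$ and $|q|\le\e^{-2\pi\cos(1/5)|A|}\le\e^{-6|A|}$.

Take for $\Omega$ the disc $|u|<\frac65|u_0|$, in which $|\tau u|\le\frac9{10}$. In each sector, Stirling's formula in the form \eqref{stirling} gives
\[
F(u,\tau)=F(u,0)-\frac{1+\cO(|u|^2)}{\sqrt{2\pi}}\int_0^\tau\frac{\e^{-s^2h(su)}}{1+su}\,\d s.
\]
Here $F(u,0)$ is bounded and $|s^2h(su)|\le\frac9{16}h(-\frac9{10})|a|<0.98|a|$. Thus $F=\cO(\e^{|a|})$ on $\overline\Omega$. Since $M=4\pi|a|+\cO(1)$ and $4\pi\log\frac65>2$,
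\[
I=\cO\big(\e^{|a|}(5/6)^M\big)=\cO\big(\e^{-|a|}\big),\qquad
J=\cO\bigg(\e^{|a|}\frac{\Gamma(M/2)}{(6|a|)^{M/2}}\bigg)=\cO\big(\e^{-4|a|}\big).
\]
The proposition follows from \eqref{CH}.\qed

\section{Proof of Theorem \ref{thm2}}\label{s5}

\subsection{The explicit bound}
The standardised gamma distribution has the characteristic function $\chi(s)=\e^{-s^2h(v)}$, where $v=-\im sa^{-1/2}$. The inversion formula \cite{GP} reads
\[
Q(a,z)=\frac12+\frac1\pi\int_0^\infty\Im\big(\e^{-\im s\tau}\chi(s)\big)\frac{\d s}s.
\]
Let $\chi_N(s)$ be the Maclaurin polynomial of degree $N$ of $w\mapsto\e^{-s^2h(w)}$, evaluated at $v$. Replacing $\chi$ by $\chi_N$ on the right gives a polynomial in $a^{-1/2}$ of degree at most $N$, with coefficients depending only on $\tau$. We show that it differs from $Q$ by at most the right-hand side of \eqref{explicit}. By the uniqueness of asymptotic expansions, it must then be $S_N$.

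Let $\Omega_\rho=\{|w|<\rho,\ \Re w>-1\}$. Apply Cauchy's formula for the Taylor remainder on $\partial\Omega_4$ if $|v|\le3$, and on $\partial\Omega_2$ if $|v|>3$. In both cases $|w-v|\ge1$ on the contour. With $\Lambda=\partial\Omega_2\cup\partial\Omega_4$, we get
\[
|\chi(s)-\chi_N(s)|\le\frac{|v|^M}{2\pi}\int_\Lambda\e^{-s^2\Re h(w)}\frac{|\d w|}{|w|^M}+\mathbf 1_{|v|>3}\,|v|^{-a},
\]
since $|\chi(s)|=(1+|v|^2)^{-a/2}$. Integrate against $\d s/(\pi s)$. By Lemma \ref{lemA}(d), the result is at most
\[
\frac{\Gamma(M/2)}{4\pi^2a^{M/2}}\int_\Lambda\frac{|\d w|}{(|w|^2\Re h(w))^{M/2}}+\frac{3^{-a}}{\pi a}
\le\Big(\frac{|\Lambda|}{4\pi^2}+\frac\omega\pi\Big)\frac{\Gamma(M/2)}{(\omega a)^{M/2}}.
\]
Here we used $a^{M/2-1}\e^{-a}\le\Gamma(M/2)$ and $\omega^{M/2}\le\omega$, which hold for $M\ge2$. The length of $\Lambda$ is $2\sqrt{15}+8\arccos(-\frac14)+\frac{8\pi}3<31$, so the bracket is less than $1$. This proves \eqref{explicit}.

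\subsection{The least uniform error}
Let $c_0$ be the constant in \eqref{sharp}. At $w=-1+\im$ we have $wK'(w)=3-\pi-\im$ and $|w-\sqrt2|/|w|=(2+\sqrt2)^{1/2}$. Hence
\begin{equation}\label{amp}
2|V|\sim c_0a^{-1}\e^{-aE(r,\nu)}\qquad\text{if }\nu\to2\omega\text{ and }x\to\sqrt2.
\end{equation}

First let $N=\lfloor2\omega a\rfloor$. We show that $\limsup a\e^{\omega a}|R_N|\le c_0$ along any sequence with $a\to\infty$ and $x\to x_1\in[-1,\infty]$. Since $B(2\omega)>\omega$, bounded values of $\tau$ are covered by \eqref{bdd}. For $T\to\infty$, the term $J$ is negligible by \eqref{Jbound}. If $x_1=\sqrt2$, the claim follows from \eqref{saddle}, \eqref{amp} and $E(r,\nu)\ge m(\nu)=\omega+\cO(a^{-2})$.

If $x_1\ne\sqrt2$, then $\liminf E(r,\nu)>\omega$ by \eqref{dE} and \eqref{minE}. For $r\le3$ and large $a$ we have $\kappa>\frac18$, so that $D_\kappa=D$. Thus \eqref{Ibound} applies unless $x_1\in\{-1,x_c\}$. At these two points we replace $D$ by $(1-\varepsilon)D$. As $|\e^{-h}|$ is continuous on $\overline D$, this changes the exponent in \eqref{Ibound} by an amount that tends to $0$ with $\varepsilon$. So $I$ is negligible in every case. The term $\Theta$ occurs only if $x_1=-1$ or $x_1\ge x_c>\frac32$. It is negligible by monotonicity and \eqref{tail}, because $\phi(\frac32)>0.58>\omega$ and $\phi(x)\to\infty$ as $x\to-1$.

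Conversely, take any sequence of pairs $(a,N)$ with $a\to\infty$. We may assume that $N$ is constant, or that $M\to\infty$ and $\nu\to\nu_0\in[0,\infty]$. If $N$ is constant, then $R_N$ is of exact order $a^{-M/2}$ at any fixed $\tau$ with $C_N(\tau)\ne0$, which is much larger than \eqref{sharp}.

Let $M\to\infty$ and $\nu_0\ne\omega x_c^2$. By \eqref{phase} we can choose $x>0$ with $T=M/\omega+\cO(1)$ and $V>0$. Then $x$ stays away from $\partial D$. By \eqref{dE}, the $T$-derivative of $aE(r,\nu)$ is $\frac12\Re\frac1{1+w_\kappa}=o(1)$, so $aE(r,\nu)=am(\nu)+o(1)$. Since $x=\cO(M^{1/2})$, we have $\e^{-am(\nu)}=\cO(M^{3/2}V)$. Moreover, \eqref{Jbound} gives $J=\cO((\omega/2\pi)^{M/2}\e^{-am(\nu)})=o(V)$. As $\Theta\ge0$, it follows from \eqref{rep} and \eqref{saddle} that
\[
R_N\ge(2+o(1))V.
\]
If $\nu_0=2\omega$, this is at least $(c_0+o(1))a^{-1}\e^{-\omega a}$, by \eqref{amp} and $m\le\omega$. If $\nu_0\ne2\omega$, then $a\e^{\omega a}V\to\infty$, because $m$ has a strict maximum at $2\omega$ and $m(\nu)/\nu\to-\infty$ as $\nu\to\infty$.

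In the remaining case $\nu_0=\omega x_c^2$, which differs from $2\omega$, take $T=(1+\varepsilon)M/\omega+\cO(1)$ with $V>0$. For small $\varepsilon>0$ the limit of $E(r,\nu)$ is less than both $\omega$ and $B(\nu_0)$, so again $a\e^{\omega a}R_N\to\infty$. This proves \eqref{sharp}.\qed

\section{Numerical comparisons}\label{s6}

The decimals in this section are approximate solutions of the defining equations; the proofs do not rely on them. For large $\kappa$, one can compute $w_\kappa$ by iterating $w\mapsto-1-1/(\kappa-2h(w))$. For example, $w_{27}\approx-1.0413+0.0095\im$, which gives $\psi(27)\approx3.097$ and $\psi'(27)\approx0.0405$. These values lead to $\lambda_-\approx0.0128$, and to $r_*\approx0.68$ for the root in $(0,1)$ of $E(r,4\pi)=2\pi$. Some values of the rate, and of the corresponding truncation, are as follows.
\[
\begin{array}{l|cccc}
r&[0,r_*]&1-\lambda_-&\sqrt2&\to x_c\\\hline
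\cE(r)&2\pi&3.37&\frac\pi2-1&0.624\\
N/a&4\pi&26.5&\pi-2&0.292
\end{array}
\]
The constant in \eqref{sharp} is approximately $0.0857$.

The three experiments in \cite{NOD} have $a=3$ and $r\approx0.06$, $0.64$ and $0.76$. The terms were reported to behave alike in the first two and differently in the third. This is consistent with a change of regime at $r_*$, although $a=3$ is too small for a quantitative test.

\appendix

\section{The curve of saddle points}\label{appA}

We prove Lemma \ref{lemA}, together with the statements about $x_c$ and $w_\kappa$ in Section \ref{s1}.

(a) From $K(w)=\int_0^1s^2w(1+sw)^{-2}\d s$ we obtain
\[
\Im K(\rho\e^{\im\theta})=\frac{\sin\theta}{\rho^2}H(\rho,\cos\theta),\qquad H(\rho,\xi)=\int_0^\rho\frac{1-y^2}{(y+y^{-1}+2\xi)^2}\,\d y,
\]
and $\rho^3K'(\rho)=H(\rho,1)$. For $-1<\xi\le1$, the function $H(\cdot,\xi)$ increases on $(0,1)$ and decreases to $-\infty$ on $(1,\infty)$. It therefore has exactly one positive zero, which is simple and exceeds $1$. Call this zero $\ell(\theta)$, where $\xi=\cos\theta$. In particular, $x_c=\ell(0)$ is the only positive critical point of $K$.

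The substitution $y\mapsto1/y$ on $(1,\rho)$ gives $H=\int_0^1k(y)g(y)^2\d y$, where
\[
g(y)=\frac1{y+y^{-1}+2\xi},\qquad k(y)=\begin{cases}1-y^2,&y<1/\rho,\\(1-y^2)(1-y^{-4}),&y>1/\rho.\end{cases}
\]
On $(0,1)$ the function $g$ increases, and $k$ changes sign once, from positive to negative. At a zero of $H$, therefore,
\[
\frac{\partial H}{\partial\xi}=-4\int_0^1k(y)g(y)^2\big(g(y)-g(1/\rho)\big)\,\d y>0.
\]
Hence $\ell$ is analytic with $\ell'<0$ on $(0,\pi)$, and the curve is rectifiable. For fixed $\rho>1$ we have $H\to-\infty$ as $\xi\to-1$, since the limit of $kg^2$ behaves like $-8(1-y)^{-2}$ near $y=1$. Thus $\ell(\theta)\to1$ as $\theta\to\pi$.

In the upper half-plane, $K$ is real exactly on the curve $w=\ell(\theta)\e^{\im\theta}$. There $\d K/\d\theta=wK'(w)(\ell'/\ell+\im)$ is real, while $\Im(wK'(w))=\rho\,\partial_\rho\Im K<0$. It follows that $\d K/\d\theta>0$. Since $K$ is unbounded at $-1$, it increases along the curve from $\kappa_c$ to $+\infty$. So $w_\kappa$ exists, is unique, and is analytic in $\kappa\ne\kappa_c$.

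Finally, $wK'(w)=w(1+w)^{-2}-2K(w)$. The values $K(\frac32)=0.1188\ldots$ and $K(2)=0.1173\ldots$ give $K'(\frac32)>0>K'(2)$ and $\kappa_c>0.118$. Also, $\kappa_c=\frac12x_c(1+x_c)^{-2}\le\frac18$.

(b) Along the upper half of $\partial D$, the $\theta$-derivative of $\Re h(w)+\kappa\log|w|$ is $(\kappa-K(w))\ell'/\ell$, which has the sign of $K(w)-\kappa$. Along a circular arc centred at $0$ in the upper half of $D$, it is $\Im K(w)>0$. This proves the monotonicity. The second derivative at $w_\kappa$ is $-(\d K/\d\theta)\ell'/\ell>0$ if $\kappa>\kappa_c$, and $w_\kappa K'(w_\kappa)>0$ if $\kappa<\kappa_c$.

(c) Put $G(w)=|w|^2\Re h(w)$. Then
\begin{equation}\label{G}
G(\rho\e^{\im\theta})=\int_0^\rho y\,\Re\frac1{1+y\e^{\im\theta}}\,\d y,\qquad\frac{\partial G}{\partial\theta}=\rho^2\,\Im K.
\end{equation}
A direct computation gives $G(-1+\im\e^s)=-1+s\tanh s+\frac\pi2\operatorname{sech}s$. The derivative of this function is
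\[
\frac{\sinh s}{\cosh^2s}\Big(\cosh s+\frac s{\sinh s}-\frac\pi2\Big),
\]
and $\cosh s+s/\sinh s\ge2\sqrt{s\coth s}\ge2$. So its only critical point is $s=0$, where it takes its minimum $\omega$.

Substitution shows that $h(-1+\im)=\frac12(\omega-\im)$ and $K(-1+\im)=\omega$. If $\Re w_\kappa=-1$, then both partial derivatives of $G$ vanish at $w_\kappa$ by \eqref{G}, so $w_\kappa=-1+\im$. Thus $\Re\frac1{1+w_\kappa}$ vanishes only at $\kappa=\omega$. It is positive for $\kappa\le\kappa_c$. It is negative for large $\kappa$, since then $w_\kappa\to-1$ and $\frac1{1+w_\kappa}\sim-\kappa$.

(d) The case $\Re w=-1$ has just been proved. By \eqref{G}, $G$ increases along rays from $0$ while $\Re w\ge-1$. It is therefore enough to consider $\rho=2$ and $\cos\theta\ge-\frac12$. The quantity
\[
\Re\frac1{1+y\e^{\im\theta}}=\frac12+\frac{1-y^2}{2(1+2y\cos\theta+y^2)}
\]
decreases with $\cos\theta$ if $y<1$, and increases with it if $y>1$. For $\cos\theta\ge0$ this gives
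\[
G\ge\int_0^1\frac{y\,\d y}{1+y}+\int_1^2\frac{y\,\d y}{1+y^2}=1-\log2+\tfrac12\log\tfrac52>0.76.
\]
For $-\frac12\le\cos\theta\le0$ it gives
\[
G\ge\int_0^1\frac{y\,\d y}{1+y^2}+\int_1^2\frac{y(1-y/2)}{1-y+y^2}\,\d y=\frac{\log12}4-\frac12+\frac\pi{4\sqrt3}>0.574.
\]
Both numbers exceed $\omega=0.5707\ldots$.\qed

\section{The function $F$ for large $t$}\label{appB}

We prove Lemma \ref{lemB}. Here $u=w/t$, $Aw^2=T$ and $Z=A(1+w)$. Let $\widetilde\Gamma$ denote $\Gamma(A)$ in the right and left sectors, and $\Gamma(A)(1-\e^{\mp2\pi\im A})=\pm2\pi\im\e^{\mp\pi\im A}/\Gamma(1-A)$ in the other two. With the chosen values of $\arg A$, Stirling's formula gives
\begin{equation}\label{stirling}
\widetilde\Gamma=\sqrt{2\pi}\,A^{A-\frac12}\e^{-A}\big(1+\cO(|A|^{-1})\big).
\end{equation}
This also holds in the enlarged sectors of Section \ref{s4}. By symmetry, we may assume that $\theta=\arg w\in[0,\pi]$.

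Let $\theta\le\frac{3\pi}4$, so that $F=\Gamma(A,Z)/\widetilde\Gamma$ and $A^{1/2}w=t$. We have
\[
\Gamma(A,Z)=A^A\e^{-A}\int_w^\infty\e^{-A\phi(v)}\frac{\d v}{1+v}.
\]
The path runs radially from $w$ to $w'=\max(|w|,\sqrt2)\e^{\im\theta}$, and then along $v=w'+s\e^{\im(2\theta-\pi/4)}$, $s\ge0$, with the logarithm continued analytically. On the second part $|v|^2\ge|w'|^2+s^2$, and $\arg(A(1+v))\to-\frac\pi4$, as the definition of $\Gamma(A,Z)$ requires.

The function $\Re(A\phi(v))$ does not decrease along this path. On the first part its derivative is $|Av|\Re\frac1{1+v}\ge0$, because $\Re v\ge-1$. On the second it is $|A|\Re\big(\e^{-\pi\im/4}/(1+v^{-1})\big)\ge0$, because $|v|\ge\sqrt2$. Two integrations by parts give
\[
\int_w^\infty\frac{\e^{-A\phi(v)}}{1+v}\,\d v=\e^{-A\phi(w)}\Big(\frac1{Aw}-\frac{1+w}{A^2w^3}\Big)+\frac1{A^2}\int_w^\infty\e^{-A\phi(v)}\frac{3+2v}{v^4}\,\d v.
\]
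The last integral is $\cO(|\e^{-A\phi(w)}w^{-3}|)$. Hence the left-hand side equals $(Aw)^{-1}\e^{-Th(w)}(1+\cO(T^{-1}))$, and \eqref{stirling} gives the claim.

Let $\theta\ge\frac{3\pi}4$, so that $F=\gamma(A,Z)/\widetilde\Gamma$ and $A^{1/2}w=-t$. The recurrence relation for the lower incomplete gamma function gives
\[
\gamma(A,Z)=\frac{Z^A\e^{-Z}}A\Big(1+Z\int_0^1\e^{-A\phi(-y)}\e^{Awy}\,\d y\Big).
\]
In this sector $\Re A\ge0$ and $\Re(Aw)\le-|Aw|/\sqrt2$. Since $|\e^{-A\phi(-y)}-1|\le|A|\phi(-y)$, the integral equals $-(Aw)^{-1}+\cO(|A|^{-2}|w|^{-3})$. The bracket is therefore $-w^{-1}(1+\cO(T^{-1}))$. As $Z^A\e^{-Z}=A^A\e^{-A}\e^{-Th(w)}$, the claim again follows from \eqref{stirling}.\qed

\end{document}
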